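\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Entropy Production in Fermionic Many-Body Systems at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic expression for the entropy produced in a quantum gas rests on the Born-Markov approximation and on treating the occupation numbers as independent. We dispense with both steps for lattice fermions. For any finite-range coupling, of any strength and duration, we prove that the increase of the diagonal entropy lies between one half and all of the increase of the Boltzmann entropy, up to subextensive terms. Both constants are optimal. For homogeneous number-conserving interactions below a volume-independent threshold, the two entropies differ by an amount that stays bounded in the thermodynamic limit. We also evaluate the thermodynamic entropy of Solano-Carrillo and Millis at arbitrary coupling, and we bound the entropy produced by electrons coupled to optical phonons on both sides in terms of the Joule work.
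\end{abstract}

\maketitle

\section{Introduction}

Unitary evolution conserves the von Neumann entropy $S_{vN}$, so a microscopic second law has to refer to some other entropy. Solano-Carrillo and Millis \cite{SCM} based theirs on the eigenstates of the uncoupled subsystems, which they call the thermodynamic basis. They defined a thermodynamic entropy $\mathcal S_t$ as the average of the part of $-\ln\hat\rho_t$ that is diagonal in this basis. For diagonal initial states they showed that
\begin{equation}\label{old}
\mathcal S_t\ge S_{d;t}\ge\mathcal S_0,
\end{equation}
where $S_d$ is the diagonal entropy. \cite{Polkovnikov} To find \emph{how much} entropy is produced they made the Born-Markov approximation, in which their production rate becomes $\partial_tS_d$. They then factorized the probability distribution over subsystems and over one-electron states. This replaces $S_d$ by the Boltzmann entropy $S_B$ of the momentum distribution. They singled out the fate of the factorization as the central question at strong coupling.

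Several exact forms of the second law hold at any coupling. They are based on system-reservoir correlations, \cite{ELV} on observational entropy, \cite{SW} or on macroscopic entropy densities. \cite{Chiba} These results fix the sign of an entropy change, but they do not say how far $S_d$ can fall below its kinetic value.

That the two can differ extensively is known from solvable quenches. When quasiparticles are created in pairs, $S_d=S_B/2$. \cite{Gurarie,AC} For a family of pure Gaussian states without pair structure, Bertini, Tartaglia and Calabrese found ratios between $1/2$ and $1$. \cite{BTC} For a single Slater determinant the bound $1/2$ also follows from an inequality for log-concave distributions. \cite{AOV} For mixed states, Ptaszy\'nski and Esposito argued, perturbatively and numerically, that $S_B-S_d$ is negligible compared with $S_d-S_{vN}$ when a noninteracting level is coupled to a large Fermi bath. \cite{PE} All of these results use Gaussian states or exactly known overlaps. We are not aware of a corresponding theorem for general interactions.

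The purpose of the present work is to supply one. For Fermi gases on a lattice with an arbitrary finite-range coupling, we replace \eqref{old} by
\begin{equation}\label{new}
\mathcal S_t\ \ge\ S_{B;t}\ \ge\ S_{d;t}\ \ge\ \mathcal S_0+\tfrac12\,(S_{B;t}-\mathcal S_0),
\end{equation}
up to subextensive terms. The last inequality is the main result, and its constant is optimal. The entropy production is a functional of exponentially many probabilities, yet the one-particle distribution determines it within a factor of two. We also prove that the factorization gives the exact entropy density in a finite range of couplings. The price, compared with \eqref{old}, is that the thermodynamic basis must be the plane-wave Fock basis, as it is in the conduction problem of Ref.~\onlinecite{SCM}.

Section \ref{setting} defines the systems and states the results. Section \ref{boxes} reduces the problem to independent boxes, and section \ref{uncert} proves the main inequality. Section \ref{relation} evaluates $\mathcal S_t$ and shows that the constants are optimal. Section \ref{factor} proves the factorization. Section \ref{conduction} treats electrical conduction, and section \ref{con} concludes.

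\section{Entropies of coupled Fermi gases}\label{setting}

Consider $r$ species of fermions, the subsystems, on a periodic cubic lattice of $L^d$ sites. There are $N=rL^d$ modes, and the label $k$ includes both momentum and species. The Fock states $\ket n=\ket{\{n_k\}}$ of $\hat{\mathcal H}=\sum_k\epsilon_k\hat n_k$ form the thermodynamic basis. All density matrices are even, meaning that they commute with fermion parity. For a fermionic density matrix $\hat\rho$ put
\begin{equation}
P_n=\bra n\hat\rho\ket n,\qquad f_k=\avg{\hat n_k},\qquad \sigma_n=\prod_kf_k^{n_k}(1-f_k)^{1-n_k},\qquad \hat\sigma=\sum_n\sigma_n\ket n\bra n .
\end{equation}
With $h(x)=-x\ln x-(1-x)\ln(1-x)$, the entropies are
\begin{equation}
S_{vN}=-\Tr\hat\rho\ln\hat\rho,\quad S_d=-\sum_nP_n\ln P_n,\quad S_B=\sum_kh(f_k),\quad \mathcal S=-\sum_nP_n\bra n\ln\hat\rho\ket n .
\end{equation}
We always have $S_{vN}\le S_d\le S_B$. The difference $S_d-S_{vN}$ measures coherence between Fock states. The difference $S_B-S_d$ is the relative entropy $D(P\Vert\sigma)$, and it is the error made by factorizing.

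Each site may also carry other degrees of freedom, such as a spin or an oscillator. By a \emph{site operator} we mean an operator on one site, with definite parity and norm at most one. The Hamiltonian is
\begin{equation}\label{ham}
\hat H_t=\sum_x\hat H_x+\sum_\alpha b_\alpha(t)\,\hat O_\alpha .
\end{equation}
Here $\hat H_x$ is any even self-adjoint operator on site $x$, possibly unbounded. Each $\hat O_\alpha$ is an even product of at most $q$ site operators lying within a fixed distance of each other. The $b_\alpha$ are piecewise continuous, and $\sum_{\alpha\ni x}|b_\alpha(t)|\le J$ at every site. The constants $q$ and $J$ do not depend on $L$ but are otherwise arbitrary. Interactions, tunneling, pairing, disorder and driving are all allowed.

Initially the modes are occupied independently, with probabilities $f_k^0$ given by a fixed Riemann-integrable function of momentum for each species. This includes local equilibrium at any temperatures $T_l\ge0$ and chemical potentials $\mu_l$. The other degrees of freedom start in a product over sites, uncorrelated with the fermions. We write $\hat\rho_t$ for the reduced state of the fermions, $\Delta$ for the change between times $0$ and $t$, and $C$ for constants independent of $L$.

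\emph{(A) For every Hamiltonian \eqref{ham} and every fixed $t$, as $L\to\infty$,}
\begin{equation}\label{A}
S_{d;t}\ \ge\ \tfrac12\,(S_{vN;t}+S_{B;t})-o(N).
\end{equation}
\emph{In particular, if the fermions are the whole system,}
\begin{equation}\label{Aiso}
\tfrac12\,\Delta S_B-o(N)\ \le\ \Delta S_d\ \le\ \Delta S_B .
\end{equation}

The second form follows because the entropies coincide at $t=0$ and $S_{vN}$ is conserved. Once $L\to\infty$ has been taken, no constant depends on $t$ or $J$. The inequalities for the entropy densities therefore survive any subsequent long-time or Van Hove limit.

For the next two statements the fermions are the whole system, $\epsilon_k$ comes from finite-range hopping, and $f^0_k=[e^{(\epsilon_k-\mu_l)/T_l}+1]^{-1}$ with all $T_l>0$.

\emph{(B) For every Hamiltonian \eqref{ham} and every fixed $t$,}
\begin{equation}\label{B}
\mathcal S_t=S_{B;t}+D(\hat\sigma_t\Vert\hat\rho_t)+o(N).
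\end{equation}

\emph{(C) Let $\hat H=\hat{\mathcal H}+\lambda\hat V$, where $\hat V$ is a translation-invariant, finite-range, two-body interaction that conserves the particle number of each species. For every $t$ there are $\lambda_0>0$ and $C$, independent of $L$, such that}
\begin{equation}\label{C}
0\le S_{B;t}-S_{d;t}\le C\lambda^2\qquad\text{for }|\lambda|\le\lambda_0 .
\end{equation}

Statements (A) and (B) together give \eqref{new}. Note that there is no factor of $N$ on the right of \eqref{C}.

\section{Reduction to independent boxes}\label{boxes}

We first show that cutting the system into large boxes hardly changes the entropies per mode, even though the thermodynamic basis is nonlocal. Let $\hat\gamma_\mu$, $\mu=1,\dots,2N$, be the Majorana operators of the site modes, with $\hat\gamma_\mu^2=1$. Call an even Hermitian fermionic operator $\hat A$ \emph{Lipschitz} if $\Vert[\hat A,\hat\gamma_\mu]\Vert\le1$ for all $\mu$, and define
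\begin{equation}
W(\hat\rho,\hat\rho')=\sup_{\hat A\ \mathrm{Lipschitz}}\Tr(\hat\rho-\hat\rho')\hat A .
\end{equation}
This is a fermionic version of the Wasserstein distance of De Palma \emph{et al.} \cite{DMTL} Averaging a Lipschitz operator over conjugation by one $\hat\gamma_\mu$ changes it by at most $1/2$ and removes all monomials containing $\hat\gamma_\mu$. Hence \emph{for any $m$ site modes, a Lipschitz operator is within $m$, in norm, of an even operator that does not contain them.}

We claim that for $0<\varepsilon\le1/2$
\begin{equation}\label{cont}
W(\hat\rho,\hat\rho')\le\varepsilon N\quad\Longrightarrow\quad|S(\hat\rho)-S(\hat\rho')|\le5Nh(\varepsilon),\qquad S=S_d,\ S_B,\ S_{vN}.
\end{equation}
The argument adapts the continuity bounds known for classical variables and qudits. \cite{PW,DT}

Let $F(n)$ change by at most one when one $n_k$ changes, and let $\hat F$ be the corresponding diagonal operator. A Majorana operator is linear in the plane-wave operators, so it changes exactly one $n_k$. The function $s\mapsto e^{is\hat F}\hat\gamma_\mu e^{-is\hat F}$ therefore contains only frequencies in $[-1,1]$, and its norm is one. By Bernstein's inequality its derivative has norm at most one, so $\hat F$ is Lipschitz. Kantorovich duality now gives a joint distribution of $(n,n')$, with marginals $P$ and $P'$, such that
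\begin{equation}\label{coupling}
\sum_ke_k\le\varepsilon N,\qquad e_k=\mathrm{Prob}(n_k\ne n_k').
\end{equation}
Each configuration is determined by the other one together with the set of modes where they differ. That set has entropy at most $\sum_kh(e_k)\le Nh(\varepsilon)$. This proves \eqref{cont} for $S_d$, and the same argument applied to each mode proves it for $S_B$.

For $S_{vN}$, let $\hat\tau$ be obtained from $\hat\rho'$ by conjugating with each $\hat\gamma_\mu$ independently with probability $\varepsilon$. Then $\hat\tau>0$, $W(\hat\tau,\hat\rho')\le2\varepsilon N$ and $S_{vN}(\hat\tau)\le S_{vN}(\hat\rho')+2Nh(\varepsilon)$. Moreover $\varepsilon\hat\tau\le\hat\gamma_\mu\hat\tau\hat\gamma_\mu\le\hat\tau/\varepsilon$. Since the logarithm is operator monotone, $\ln\hat\tau/\ln\varepsilon$ is Lipschitz. Thus
\begin{equation}
S_{vN}(\hat\rho)\le-\Tr\hat\rho\ln\hat\tau\le S_{vN}(\hat\tau)+3N\varepsilon\ln(1/\varepsilon),
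\end{equation}
and exchanging $\hat\rho$ with $\hat\rho'$ completes the proof of \eqref{cont}.

Now divide the lattice into \emph{boxes} by cutting each coordinate at the multiples of $\ell$. The last interval may be shorter. For a one-particle matrix $\psi$, let $\psi^{(\ell)}$ be its block-diagonal part with respect to the boxes, and let $\Vert\psi\Vert_2^2=N^{-1}\tr\psi^\dagger\psi$. We identify a function of $k$ with the matrix that multiplies by it. For a Riemann-integrable function,
\begin{equation}\label{trunc}
\lim_{\ell\to\infty}\limsup_{L\to\infty}\Vert\psi-\psi^{(\ell)}\Vert_2=0 .
\end{equation}
Indeed, for a trigonometric polynomial only $O(N/\ell)$ bounded elements are removed, and the general case follows by approximation in mean square. The limit is uniform over functions with a common bound on their values and gradients.

To cut the initial state, interpolate linearly between the one-body matrices $f^0$ and $(f^0)^{(\ell)}$, and consider the corresponding Gaussian states. Let $\Gamma_{\mu\nu}=\avg{\hat\gamma_\mu\hat\gamma_\nu}-\delta_{\mu\nu}$, which is imaginary. Wick's theorem, applied to each monomial of $\hat A$, gives
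\begin{equation}
\frac{d}{ds}\avg{\hat A}=\frac18\sum_\mu\Big\langle\Big\{\sum_\nu\dot\Gamma_{\mu\nu}\hat\gamma_\nu\,,\,[\hat\gamma_\mu,\hat A]\Big\}\Big\rangle .
\end{equation}
The operator $\sum_\nu\dot\Gamma_{\mu\nu}\hat\gamma_\nu$ has norm $(\sum_\nu|\dot\Gamma_{\mu\nu}|^2)^{1/2}$. By the Cauchy-Schwarz inequality the two end states are within distance $CN\Vert f^0-(f^0)^{(\ell)}\Vert_2$. The second of them is a product over boxes.

To cut the dynamics, define $|\hat A|_*=\sup\Vert[\hat A,\hat u]\Vert$ over all site operators $\hat u$. A Lipschitz operator has $|\hat A|_*\le2r$, because it is within $r$ of an operator commuting with a given site. The evolution generated by $\sum_x\hat H_x$ preserves $|\cdot|_*$ and maps site operators to site operators. We may therefore pass to the interaction picture, with a bounded Hamiltonian $\hat H_I$ of the same form as the second sum in \eqref{ham}. Let $\hat A_s$ be $\hat A$ evolved backward from time $t$ to time $s$. The Jacobi identity gives
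\begin{equation}
\partial_s[\hat A_s,\hat u]=-i[\hat H_I,[\hat A_s,\hat u]]+i[\hat A_s,[\hat H_I,\hat u]] .
\end{equation}
The first term preserves the norm. By the Leibniz rule the second has norm at most $2J(q+1)|\hat A_s|_*$. Gr\"onwall's inequality then yields
\begin{equation}\label{gron}
|\hat A_s|_*\le2r\,e^{2J(q+1)t},\qquad0\le s\le t .
\end{equation}

Averaging $\hat A_0$ over the initial state of the other degrees of freedom does not increase its commutators with the $\hat\gamma_\mu$. So cutting the initial state changes $\avg{\hat A}_t$ by at most $CN\Vert f^0-(f^0)^{(\ell)}\Vert_2$. The terms $\hat O_\alpha$ that join different boxes have total weight $\sum|b_\alpha|=O(N/\ell)$. By Duhamel's formula and \eqref{gron}, deleting them changes $\avg{\hat A}_t$ by $O(N/\ell)$. After both cuts the fermionic state at time $t$ is a product over boxes.

Finally, for each box shape choose a finite net of strictly positive even density matrices, and replace each box state by a net element within $\varepsilon'$ in trace norm. For a box of $m$ modes this changes a Lipschitz average by at most $m\varepsilon'$, so the total cost in $W$ is at most $\varepsilon'N$.

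Call a sequence of states a \emph{box product} if it consists of products over boxes of a fixed side $\ell$, with factors taken from a fixed finite list of strictly positive states. We have shown that \emph{for every $\varepsilon>0$ there is a box product within distance $\varepsilon N$ of $\hat\rho_t$ for all large $L$.} By \eqref{cont}, it is enough to prove \eqref{A} for box products.

\section{Uncertainty relation for the occupation numbers}\label{uncert}

A box product is unchanged when regions carrying the same state are shuffled. A random shuffle turns the thermodynamic basis into a second basis that is almost unbiased with respect to the first. The state has the same diagonal entropy in both, so an entropic uncertainty relation \cite{MU,Coles} bounds $2S_d$ from below. A factor $1/2$ arises from an uncertainty relation in a similar way in quantum chaos. \cite{AN} We now carry out this argument.

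Let $\hat\rho$ be a box product. For each species, $f_k$ is a trigonometric polynomial of degree less than $\ell$ in each component of momentum. Strict positivity of the box states gives $\delta\le f_k\le1-\delta$ for all real momenta, with $\delta>0$ independent of $L$. Smooth functions of $f$ thus have derivatives that are bounded uniformly in $L$, and uniformly summable kernels in position space. Let $Q_n$ be the one-particle projector on the modes occupied in $n$, and put
\begin{equation}\label{an}
v=\sqrt{f(1-f)},\qquad a_n=\frac{Q_n-f}{v},\qquad\text{so that}\quad a_n^2-1=\frac{(1-2f)(Q_n-f)}{v^2}.
\end{equation}
Both $a_n$ and $a_n^2-1$ have norm at most $1/\delta$.

Group the boxes into \emph{cells} by cutting at the multiples of $R$, a fixed multiple of $\ell$ to be chosen later. Call $n$ \emph{typical} if all elements of $a_n$ and $a_n^2-1$ between site modes in a common cell have modulus at most $N^{-1/4}$. By translation invariance of these matrices there are only boundedly many distinct such elements. Each has the form $L^{-d}\sum_k\psi_k(n_k-f_k)$, with a summable kernel $\psi$. Each has mean zero and variance $O(1/N)$, because two terms $\hat c_x^\dagger\hat c_y$ are uncorrelated unless they touch a common box. By Chebyshev's inequality the atypical configurations have total probability $o(1)$.

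Two cells are of the same \emph{type} if they have the same shape and carry the same state. The number of types is bounded. A type-preserving permutation of the cells defines a one-particle permutation matrix $g$, and the corresponding Fock-space unitary $\hat G$ commutes with $\hat\rho$. We shall prove the following overlap bound. \emph{For every $\varepsilon>0$ one can choose $R$, and then $g$ for all large $L$, so that}
\begin{equation}\label{overlap}
|\bra n\hat G\ket{n'}|^2\le e^{\varepsilon N}\sigma_n\qquad\text{for all typical }n,n' .
\end{equation}

Let us first deduce \eqref{A}. Put $\tilde P_n=P_n$ for typical $n$ and $\tilde P_n=\delta^NP_n$ otherwise, and regard $\tilde P$ as a diagonal operator. Then $D(\hat\rho\Vert\tilde P)=S_d-S_{vN}+o(N)$. Apply $\hat G$ and then measure the occupations. This sends $\hat\rho$ to $P$, and it sends $\tilde P$ to
\begin{equation}
P'_n=\sum_{n'}|\bra n\hat G\ket{n'}|^2\tilde P_{n'} .
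\end{equation}
Since $\sigma_n\ge\delta^N$, we have $P_n'\le2e^{\varepsilon N}\sigma_n$ for typical $n$ and $P_n'\le\delta^{-N}\sigma_n$ for all $n$. Monotonicity of the relative entropy gives
\begin{equation}
S_d-S_{vN}+o(N)\ \ge\ D(P\Vert P')\ \ge\ D(P\Vert\sigma)-\varepsilon N-o(N)\ =\ S_B-S_d-\varepsilon N-o(N).
\end{equation}
As $\varepsilon$ is arbitrary, this is \eqref{A}.

The bound \eqref{overlap} must hold for exponentially many pairs at once, so we need an estimate for random $g$ whose failure probability is smaller than any exponential. Write $Z_{ij}$ for the block of a matrix $Z$ between cells $i$ and $j$, and put $Y(Z)=\sum_i\Vert Z_{ii}\Vert$. Fix $\kappa\ge1$ and a sequence $\eta_L\to0$. A \emph{letter} is a matrix with $\Vert Z\Vert\le\kappa$ and all $\Vert Z_{ii}\Vert\le\eta_L$. A \emph{word} is a product $w=Z_1\cdots Z_p$ whose factors alternate between fixed letters and moving letters $gZg^{-1}$, with $Z$ a fixed letter. Let $g$ be uniformly distributed over the type-preserving permutations. \emph{For every $p$, $\kappa$, $\xi>0$ and $c>0$, for all large $L$ and every choice of letters,}
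\begin{equation}\label{super}
\mathrm{Prob}\,[\,Y(w)>\xi N\,]\le e^{-cN}.
\end{equation}
Convergence in probability for such words is the asymptotic freeness over the diagonal of Au \emph{et al.} \cite{Au} We prove the stronger form \eqref{super} by induction on $p$. The case $p=1$ holds by definition.

Suppose that $p\ge3$ is odd. Conjugating by $g^{-1}$ permutes the diagonal blocks and exchanges the roles of fixed and moving letters, so we may assume that $Z_1$ and $Z_p$ are fixed. For each block size take a finite $1/2$-net in the unit ball of the trace norm. Then $Y(w)\le2\max_B|\tr Bw|$, where $B$ runs over the $e^{O(N)}$ block-diagonal matrices with blocks in these nets. Split $Z_pBZ_1=Z'+B'$, where $B'$ is the block-diagonal part. Then
\begin{equation}
|\tr Bw|\le C\,Y(Z'Z_2\cdots Z_{p-1})+C\,Y(Z_2\cdots Z_{p-1}).
\end{equation}
The matrix $Z'$ is a fixed letter of norm at most $2\kappa^2$, and both words on the right are shorter than $w$. The induction hypothesis and a union bound over $B$ give \eqref{super}.

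Suppose that $p$ is even. Taking the adjoint if necessary, assume that $Z_1$ is fixed and $Z_p$ is moving. Let $u_i$ be the isometry that embeds the modes of cell $i$ in the one-particle space. The exchange of two cells $i,j$ of the same type is $\theta=1-yy^\dagger$, with $y=u_i-u_j$. With all letters evaluated at $g$,
\begin{equation}\label{swap}
w(\theta g)=Z_1\theta Z_2\theta\cdots Z_p\theta .
\end{equation}
Thus $w(\theta g)-w(g)$ has bounded rank and bounded norm. Since $Y$ is a seminorm bounded by the trace norm, an exchange alters $Y(w)$ by at most a constant $C_0$.

For $\beta\ge0$ let $\mathbb E_\beta$ be the average over $g$ with weight proportional to $e^{\beta Y(w)}$. An exchange alters this weight by a factor of at most $e^{\beta C_0}$. Changing variables from $g$ to $\theta g$ gives
\begin{equation}\label{quasi}
\mathbb E_\beta\Vert w(g)_{ii}\Vert\le e^{\beta C_0}\,\mathbb E_\beta\Vert w(\theta g)_{ii}\Vert .
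\end{equation}
The last $\theta$ in \eqref{swap} turns $u_i$ into $u_j$. Expand the other factors $\theta$ according to the first place where $-yy^\dagger$ occurs. With $w^{[m]}=Z_1\cdots Z_m$, this gives
\begin{equation}
\Vert w(\theta g)_{ii}\Vert\le\Vert w_{ij}\Vert+\sqrt2\,\kappa^p\sum_{m=1}^{p-1}\big(\Vert w^{[m]}_{ii}\Vert+\Vert w^{[m]}_{ij}\Vert\big).
\end{equation}
Insert this in \eqref{quasi}, average over the cells $j$ of the same type as $i$, and sum over $i$. Any matrix obeys $\sum_j\Vert Z_{ij}\Vert^2\le rR^d\Vert Z\Vert^2$. The terms with indices $ij$ therefore contribute $O(\sqrt M)$ for a type with $M$ cells, and we obtain
\begin{equation}
\mathbb E_\beta Y(w)\le Ce^{\beta C_0}\Big[\sqrt N+\sum_{m<p}\mathbb E_\beta Y(w^{[m]})\Big].
\end{equation}
The tilted probability of any event is at most $e^{\beta\kappa^pN}$ times its uniform probability. By the induction hypothesis with $c>\beta\kappa^p$, the right side is $o(N)$, uniformly in the letters and for bounded $\beta$. The left side is $\partial_\beta\ln\mathbb E_0e^{\beta Y(w)}$. Hence $\mathbb E_0e^{\beta Y(w)}=e^{o(N)}$ for every $\beta$, and Markov's inequality with $\beta>c/\xi$ proves \eqref{super}.

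We apply \eqref{super} with $a_n$, $a_n^2-1$ as fixed letters and the conjugates of $a_{n'}$, $a_{n'}^2-1$ as moving letters. There are at most $4^N$ typical pairs. By a union bound, and by letting the allowed length grow slowly with $L$, we can choose $g$ so that $N^{-1}\tr w\to0$ for words of every fixed length, uniformly over typical pairs.

Put $a=a_n$, $b=ga_{n'}g^{-1}$ and $X=ab$. In $X^{\dagger i}X^j=(ba)^i(ab)^j$, replace the central $a^2$ by $1+(a^2-1)$. In the term with the $1$, do the same with the central $b^2$, and continue. The result is $\delta_{ij}$ plus a sum of words, so
\begin{equation}\label{ortho}
N^{-1}\tr X^{\dagger i}X^j\to\delta_{ij},\qquad i,j\ge0 .
\end{equation}

Next we express the overlap through $X$. Let $Q'=gQ_{n'}g^{-1}$. The squared overlap of the two Slater determinants is $\det[Q_nQ'+(1-Q_n)(1-Q')]$. Multiply this matrix on the left by $Q_n/f+(1-Q_n)/(1-f)$, whose determinant is $1/\sigma_n$. We find the exact identity
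\begin{equation}\label{det}
\frac{|\bra n\hat G\ket{n'}|^2}{\sigma_n}=\det(1+X'),\qquad X'=a\,v^{-1}(Q'-f).
\end{equation}
Both $X$ and $X'$ have norm at most $1/\delta$, and
\begin{equation}
X'-X=a\big[(v^{-1}-gv^{-1}g^{-1})\,Q'-(fv^{-1}-gfv^{-1}g^{-1})\big].
\end{equation}
For a function $\psi$ of $k$, the matrix $\psi^{(R)}$ has equal blocks on cells of equal shape and so commutes with $g$. By \eqref{trunc}, $\limsup_L\Vert X'-X\Vert_2$ tends to zero as $R\to\infty$, uniformly in $n$, $n'$ and $g$.

The last step borrows the extremal functions of Szeg\H o's theorem. Let $\chi(z)$ be a Taylor polynomial of $\ln(1+sz)$ with $0<s<1$, and put $\varphi(z)=(1+z)e^{-\chi(z)}=\sum_j\varphi_jz^j$. As the degree grows, $\sum_j|\varphi_j|^2$ tends to the mean of $|(1+z)/(1+sz)|^2$ on the unit circle, which is $2/(1+s)$. We can therefore fix $\chi$, independently of $R$, so that $\sum_j|\varphi_j|^2\le e^{\varepsilon}$. The inequality between arithmetic and geometric means, applied to the squared singular values of $\varphi(X')$, gives
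\begin{equation}
\frac1N\ln|\det(1+X')|\le\frac1N\mathrm{Re}\,\tr\chi(X')+\ln\Vert\varphi(X')\Vert_2 .
\end{equation}
Because $\varphi$ is entire and $\chi(0)=0$, \eqref{ortho} implies $N^{-1}\tr\chi(X)\to0$ and $\Vert\varphi(X)\Vert_2^2\to\sum_j|\varphi_j|^2$. Also $\Vert X'^{\,j}-X^j\Vert_2\le j\delta^{1-j}\Vert X'-X\Vert_2$. The right side is thus at most $\varepsilon/2+C\Vert X'-X\Vert_2+o(1)$, where $C$ depends only on $\chi$ and $\delta$. For large $R$ and $L$ this is less than $\varepsilon$. By \eqref{det} we have proved \eqref{overlap}, and with it statement (A).

\section{Relation with the thermodynamic entropy and with solvable quenches}\label{relation}

We now prove (B). In local equilibrium $-\ln\hat\rho_0$ is a constant plus a sum of $O(N)$ bounded local terms, and $-\ln\hat\rho_t$ is obtained by evolving these terms. The Lieb-Robinson bound for lattice fermions \cite{NSY} implies that each evolved term is within $\varepsilon$ of an operator supported in a ball whose radius is independent of $L$. By Wick's theorem, the expectation of such an operator in $\ket n$ is a polynomial, of bounded degree and with bounded coefficients, in finitely many of the sums $L^{-d}\sum_ke^{ik\cdot x}n_k$, each taken over one species.

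These sums have the same means under $P$ and under $\sigma$. Their fluctuations vanish as $L\to\infty$ under $\sigma$, by independence. They vanish for a box product, by the variance bound of section \ref{uncert}. They then vanish under $P$ as well, by \eqref{coupling}. Since $\varepsilon$ is arbitrary, $P$ may be replaced by $\sigma$ in the definition of $\mathcal S_t$ with an error $o(N)$. Hence $\mathcal S_t=-\Tr\hat\sigma_t\ln\hat\rho_t+o(N)$, which is \eqref{B}.

To see that the constants in \eqref{Aiso} are optimal, take two species with the same band and momentum-independent initial occupations $\frac12\pm z$. Couple them by $\lambda\sum_x(\hat c_{1x}^\dagger\hat c_{2x}+\mathrm{H.c.})$. At $\lambda t=\pi/4$ all mean occupations equal $\frac12$, and different momenta are independent. For each momentum, the empty and doubly occupied states have probability $\frac14-z^2$ each, and the two singly occupied states have probability $\frac14+z^2$ each. Therefore, for every $L$,
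\begin{equation}
\frac{\Delta S_d}{\Delta S_B}=1-\frac{\ln2-h(\frac12+2z^2)}{2\,[\ln2-h(\frac12+z)]}.
\end{equation}
This ratio equals $1/2$ at $z=1/2$, tends to $1$ as $z\to0$, and takes every value in between. The example is periodic in time. It thus also shows that at finite coupling only the accumulated entropy production, and not its rate, can have a definite sign.

In a quench to the free Hamiltonian $\hat{\mathcal H}$, the entropy of the generalized Gibbs ensemble is $S_B$. For a pure state, \eqref{A} reads
\begin{equation}
\tfrac12S_B-o(N)\le S_d\le S_B .
\end{equation}
This holds for every state prepared from a Fermi sea by an evolution \eqref{ham} of finite duration. By \eqref{cont} and section \ref{uncert}, it also holds for every product of pure states over boxes of fixed side. The interval found for Gaussian examples in Ref.~\onlinecite{BTC} therefore applies to all these states, and pair creation is the extreme case.

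In the terms of Ref.~\onlinecite{PE}, the inequality $S_B-S_d\le S_d-S_{vN}+o(N)$ says that the classical correlations between modes never exceed the quantum ones, to leading order in the volume.

\section{Factorization below a threshold coupling}\label{factor}

We turn to (C). For ordered sets $X,Y$ of $m$ site modes write $\hat c_X^\dagger=\hat c_{x_1}^\dagger\cdots\hat c_{x_m}^\dagger$ and $\hat c_Y=\hat c_{y_m}\cdots\hat c_{y_1}$, and order the Grassmann variables $\bar\zeta_X$ and $\zeta_Y$ in the same way. Define
\begin{equation}
\mathcal Z=\sum_{|X|=|Y|}\avg{\hat c_X^\dagger\hat c_Y}_t\,\bar\zeta_X\zeta_Y=\exp\sum_{j\ge1}K_j ,
\end{equation}
where $K_j$ has degree $2j$. Its coefficients are the connected $2j$-point functions. Let $\Vert\cdot\Vert_1$ be the sum of the moduli of the coefficients in the site basis. This norm is submultiplicative.

We need the bounds, valid for small $|\lambda|$,
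\begin{equation}\label{cluster}
\Vert K_j\Vert_1\le N(C_1|\lambda|)^{j/2}\quad(j\ge2),\qquad\max_k|f_k-f_k^0|\le C_1|\lambda| .
\end{equation}
Summability of this kind is known in and out of equilibrium. \cite{Salmhofer,AS} We recall the derivation in order to have the dependence on $j$.

Expand a connected function in $\lambda$ on the closed time contour. At order $p$ one has a free truncated expectation of $p$ quartic vertices and $2j$ external legs, that is, of $m=p+2j$ vertices in all. The tree-determinant formula \cite{Lesniewski,GM} writes it as a signed sum over the sets of propagators that form a spanning tree on these vertices. Each tree is multiplied by an average, over a probability measure, of the determinant of the remaining propagators. In that determinant the entry joining vertices $i$ and $i'$ carries a factor $e_i\cdot e_{i'}$, where the $e_i$ are unit vectors.

Up to a sign, this determinant is the expectation of a contour-ordered product of creation and annihilation operators of norm one. Their orbitals are those of the remaining legs tensored with the $e_i$, and the state is Gaussian with one-body matrix $f^0\otimes1$. The determinant therefore has modulus at most one.

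For times up to $t$ the propagator is absolutely summable over space, uniformly in $L$, because $\epsilon_k$ and $f_k^0$ are smooth. Summing a tree over positions and integrating over times gives at most $NC^m$. There are $m^{m-2}$ labeled trees, with at most $16^{m-1}$ assignments of legs each, and $m^m/(p!\,j!^2)\le(3e)^m$. Order $p$ thus contributes at most $NC^{p+2j}|\lambda|^p$ to $\Vert K_j\Vert_1$. A tree with $p$ quartic vertices has at most $2p+2$ external legs, so $p\ge j-1$. Summing over $p$ and using $j-1\ge j/2$ gives the first bound in \eqref{cluster}. The terms with $j=1$ and $p\ge1$ give the second.

We now convert \eqref{cluster} into a bound on the entropy. By translation invariance and the conservation laws, $K_1=\sum_kf_k\bar\zeta_k\zeta_k$ in the plane-wave basis. Put
\begin{equation}
\mathcal E=e^{-K_1}\mathcal Z=\exp\sum_{j\ge2}K_j .
\end{equation}
For a set $A$ of $m$ plane-wave modes, the coefficient of $\prod_{k\in A}\bar\zeta_k\zeta_k$ in $\mathcal E$ is
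\begin{equation}
M_A=\Big\langle\prod_{k\in A}(\hat n_k-f_k)\Big\rangle=\sum_{|X|=|Y|=m}\mathcal E_{XY}\,\det F_{XA}\,(\det F_{YA})^* ,
\end{equation}
where $F$ is the unitary Fourier matrix. Its entries have modulus at most $\sqrt{r/N}$, so Hadamard's inequality gives $|\det F_{XA}|^2\le(rm/N)^m$. The Cauchy-Binet formula gives $\sum_A|\det F_{YA}|^2=1$. With $\mathcal E_m$ the part of $\mathcal E$ of degree $2m$, the triangle inequality in the Euclidean norm over $A$ yields
\begin{equation}
\sum_{|A|=m}M_A^2\le(rm/N)^m\,\Vert\mathcal E_m\Vert_1^2 .
\end{equation}

For every $s>0$ we have $\Vert\mathcal E_m\Vert_1\le s^{-m}\exp\sum_{j\ge2}s^j\Vert K_j\Vert_1$. Choose $s^2=m/(4NC_1|\lambda|)$. Since $m\le N$, the exponent is at most $m/2$ by \eqref{cluster}. The powers of the volume then cancel:
\begin{equation}
\sum_{|A|=m}M_A^2\le(4erC_1|\lambda|)^m .
\end{equation}
The functions $\prod_{k\in A}(n_k-f_k)/v_k$, with $v_k^2=f_k(1-f_k)$, form an orthonormal basis for the measure $\sigma$. Also $M_A=0$ when $|A|=1$. Using $\ln x\le x-1$,
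\begin{equation}
S_B-S_d\le\sum_n\frac{P_n^2}{\sigma_n}-1=\sum_{|A|\ge2}\frac{M_A^2}{\prod_{k\in A}v_k^2}\le\sum_{m\ge2}\Big(\frac{4erC_1|\lambda|}{\min_kv_k^2}\Big)^m .
\end{equation}
By \eqref{cluster} and $T_l>0$, the $v_k$ stay bounded away from zero for small $|\lambda|$. The series is then at most $C\lambda^2$, which proves (C). In this range the factorization over subsystems and modes used in Ref.~\onlinecite{SCM} gives the exact diagonal entropy density, and not only its Born approximation.

\section{Electrons and optical phonons in an electric field}\label{conduction}

The explicit example of Ref.~\onlinecite{SCM} has dispersionless phonons and a momentum-independent coupling. Its lattice version, with the field described by a vector potential, is
\begin{equation}
\hat H_t=\sum_k\epsilon_{k+e\bm Et}\,\hat n_k+\omega_0\sum_x\hat a_x^\dagger\hat a_x+\hat V,\qquad\hat V=\lambda\sum_x\hat n_x(\hat a_x+\hat a_x^\dagger),
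\end{equation}
with finite-range hopping. The unbounded terms act on single sites, so this has the form \eqref{ham} for all $\lambda$ and $\bm E$. Electrons and phonons start in their uncoupled equilibrium states at a temperature $T>0$.

For each of the three electronic entropies, the entropy produced up to time $t$ is its change plus the entropy carried to the phonons:
\begin{equation}
\Sigma_X=\Delta S_X+\Delta E_{\rm ph}/T,\qquad X=vN,\ d,\ B .
\end{equation}
Here $\Sigma_d$ uses the full electronic probability distribution, and $\Sigma_B$ is its kinetic counterpart. Esposito, Lindenberg and Van den Broeck \cite{ELV} showed that $\Sigma_{vN}$ is the relative entropy between the total state and the product of $\hat\rho_t$ with the initial phonon state. This gives $\Sigma_d\ge\Sigma_{vN}\ge0$. Statement (A) strengthens it to
\begin{equation}\label{bal}
\Sigma_B\ \ge\ \Sigma_d\ \ge\ \tfrac12(\Sigma_{vN}+\Sigma_B)-o(N)\ \ge\ \tfrac12\Sigma_B-o(N).
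\end{equation}

It remains to identify $\Sigma_B$. The total current is $\bm I=e\sum_kf_k\nabla\epsilon_{k+e\bm Et}$, and $\partial_t\avg{\hat H_t}=\bm E\cdot\bm I$. Let $\sigma_t^{\rm eq}$ be the equilibrium distribution for the shifted band, at the initial temperature and chemical potential. The logarithm of its partition function is a Riemann sum over the Brillouin zone, which the shift changes by $o(N)$. Since the electron number is conserved, $\Delta S_B=\Delta E_{\rm el}/T-D(\sigma_t\Vert\sigma_t^{\rm eq})+o(N)$. Using $\avg{\hat V}_0=0$, we obtain
\begin{equation}\label{joule}
T\,\Sigma_B=\int_0^t\bm E\cdot\bm I\,ds-\avg{\hat V}_t-T\,D(\sigma_t\Vert\sigma_t^{\rm eq})+o(N).
\end{equation}
The right side is the Joule work, less the energy held in the coupling and the free energy still stored in the momentum distribution. By \eqref{bal}, between one half and all of this amount appears as $T\Sigma_d$. No expansion in the field or the coupling has been made, and the phonons need not remain in equilibrium.

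\section{Conclusion}\label{con}

For lattice fermions with any finite-range coupling, the production of diagonal entropy is at least half of its kinetic value, and one half is the best possible constant. The thermodynamic entropy of Ref.~\onlinecite{SCM} exceeds the kinetic value by a relative entropy. For homogeneous number-conserving interactions below a threshold, the diagonal and kinetic entropies agree up to a bounded amount.

The results have definite limits. The thermodynamic limit is taken at fixed time, and we have no rate for the terms $o(N)$. The threshold in (C) depends on $t$, and our estimate does not reach times of order $\lambda^{-2}$. We do not know whether $S_B-S_d=o(N)$ at all couplings under the symmetries assumed there. The proof of (A) uses the determinant form of fermionic overlaps, so bosonic occupation numbers and eigenbases of interacting subsystems remain open.

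\end{document}
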